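# Capacity Scaling of Three-Dimensional Free-Space Wireless Networks With Infrastructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of a network of about $n$ randomly located wireless nodes in three-dimensional free space is determined to within a factor $n^{o(1)}$. The channel is the Green's function of the scalar wave equation at a fixed wavelength, without fading or absorption. The unicast traffic, the positions of the base station (BS) antennas, and the wired backhaul are arbitrary. Both dense and extended networks are covered. In this model the aggregate interference diverges, so that multi-hop (MH) transmission treating interference as noise delivers only $O(n^{1/3})$ between random pairs. It is shown that cooperation removes this loss: the capacity region is approximately the multicommodity flow region of a cubic lattice with the wired links added. Three protocols are combined. The first moves data by evanescent waves, which radiate almost nothing. The second passes the data of a single node to the first protocol with little radiation. The third cancels distant interference from sparse samples, which are themselves delivered by the first two. A matching cut-set bound is derived for every cut. In particular, random pairs achieve the physical limit $n^{2/3}$ up to logarithmic factors, nearest-neighbor traffic achieves $n^{1-o(1)}$, and the scaling exponent with multi-antenna BSs and rate-limited backhaul is obtained.

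## I. Introduction

Gupta and Kumar [1] showed that MH transmission gives a total throughput of about $\sqrt n$ to $n$ random source–destination pairs in the plane. Hierarchical cooperation can raise this to almost $n$ [2]. Infrastructure offers another way to do so. Shin *et al.* [3] found the scaling exponent of planar networks supported by multi-antenna BSs, and Jeong and Shin [4] extended it to rate-limited backhaul.

The results of [2]–[4] rest on two modeling assumptions. The channel phases are independent, and the received power decays fast enough for distant interference to be summable, or nearly so. The first assumption was challenged by Franceschetti, Migliore, and Minero [5]. They showed that the wave equation limits the degrees of freedom across a cut to the size of its boundary, measured in wavelengths. For nodes in a plane with line-of-sight propagation, this limit is achievable [6], [7].

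In three dimensions the second assumption also fails. A lossless wave decays in power as $r^{-2}$, so a cube of side $L$ with unit node density produces interference of order $L$ at every receiver. This is the radio version of Olbers' paradox [8]. Counting degrees of freedom gives an upper bound of about $n^{2/3}$ for random pairs. With interference treated as noise, that order requires a path-loss exponent of at least three [9], [10]. The hierarchical schemes of [2], [6], [7] also depend on spatial reuse. To the best of our knowledge, the capacity scaling of a three-dimensional network under the actual propagation law has therefore remained open, with or without infrastructure.

This paper determines the whole capacity region in that setting. Up to a factor $n^{o(1)}$, the wireless medium is equivalent to a cubic lattice of unit-rate wires. Distant interference thus costs nothing in the scaling exponent, and the limit of [5], applied to every cut, is the only obstruction. Approximations of the capacity region by flows were known for planar random-phase networks with balanced traffic [11], and for fading or high signal-to-noise ratio (SNR) networks [12]. Here the channel is fixed and no SNR limit is taken.

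The achievability proof uses several classical ideas: non-radiating currents [13], superdirective arrays [14], and recovery of wave fields from random samples [15]. Forwarding overheard interference recursively is related to the scheme of Maddah-Ali and Tse [16]. The new step is to close a loop. Canceling interference requires samples to be communicated, and communicating them creates new interference. We construct transmissions that radiate so little that the new samples are fewer than the old ones. The upper bound combines the Huygens argument of [5] with the flow–cut theorem of [17], [18].

Section II gives the model and Section III states the results. The protocols are described in Section IV and analyzed in Section V. Section VI proves the upper bound, and Section VII concludes. Technical proofs are in the Appendix.

Rates are in bits and logarithms are natural. The superscript $\dagger$ denotes the adjoint, $B(z,\rho)$ is the closed ball with center $z$ and radius $\rho$, and $|\Omega|$ is the volume of $\Omega$. The positive constants $c$ and $C$ may change from line to line and depend only on the constants $k_0$ and $P$ below. We take $n$ large, and write whp for "with probability tending to one."

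## II. System and Channel Models

Let $L$ be an integer, $n=L^3$, and $\mathcal A=[0,L]^3$. The *users* are the points in $\mathcal A$ of a unit-intensity Poisson process $\Phi$ on $\mathbb R^3$.

The *BS antennas* occupy arbitrary deterministic points of $\mathcal A$. We assume only that each unit cube holds at most $\log n$ of them, and that they are at least $1/n$ apart. Users and antennas together are called *terminals*, and we identify a terminal with its position. The antennas and any finite number of switches are joined by an arbitrary wired network. A wired link $e$ has the same capacity $c_e\in[0,\infty]$ in each direction. A multi-antenna BS is a set of antennas joined by links of infinite capacity.

At time $t$, terminal $v$ receives
$$
y_v[t]=\sum_{u\ne v}G(v-u)\,x_u[t]+z_v[t],\qquad G(x)=\frac{e^{ik|x|}}{4\pi|x|},
\tag{1}
$$
where the noises $z_v[t]$ are independent $\mathcal{CN}(0,1)$. The function $G$ satisfies $(-\Delta-k^2)G=\delta$. The wavenumber $k$ may be any number in $[0,k_0]$, where $k_0\ge1$ is a constant. Each terminal has an average power constraint between a constant $P>0$ and $n^2$. All positions are known to all terminals.

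An extended network with wavelength $\lambda$ has $k=2\pi/\lambda$. A dense network of unit volume is brought to the form (1) by rescaling, which gives $k=2\pi/(\lambda L)$ and multiplies the powers by $L^2$. Both cases are thus included.

Every ordered pair $(u,v)$ of terminals has an independent message of rate $R_{uv}$. The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing error probability, with arbitrary relaying and cooperation. When the users are paired by a permutation, $T_n$ denotes the largest total throughput with equal rates.

We compare the network with an undirected graph $\Gamma$. Its vertices are the terminals, the switches, and the $n$ unit cubes of $\mathcal A$. Its edges are as follows:

1. an edge of capacity one between any two cubes that share a face;
2. an edge of capacity one between each terminal and its cube;
3. the wired links, with their capacities.

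Let $\mathcal F$ be the set of rate vectors that can be routed in $\Gamma$ as a multicommodity flow.

## III. Main Results

The results of this section combine to give
$$
n^{-o(1)}\,\mathcal F\ \subseteq\ \mathcal C\ \subseteq\ C(\log n)^5\,\mathcal F\qquad\text{whp}.
\tag{2}
$$

### A. Achievable Throughput Scaling

**Theorem 1.** *Whp, for every wired network,*
$$
\mathcal C\supseteq \exp\!\big(-C(\log\log n)^{156}\big)\,\mathcal F .
$$

No attempt has been made to optimize the exponent 156. For permutation traffic, a simpler scheme loses only a power of $\log n$.

**Theorem 2.** *Whp, without using the infrastructure, $T_n\ge n^{2/3}(\log n)^{-C}$ for every pairing of the users.*

**Remark 1.** Neither result can be obtained by ordinary MH transmission. Suppose that simultaneous links with lengths $r_j$ and powers $P_j$ all have signal-to-interference ratio at least one. As in [1], $P_jr_j^{-2}\ge\sum_iP_i/(6L^2)$, and hence $\sum_jr_j^2\le6L^2$. With fixed-rate hops of length at least one, the throughput is then $O(n^{1/3})$ for random pairs and $O(n^{2/3})$ for local traffic. The theorems above give $n^{2/3-o(1)}$ and $n^{1-o(1)}$, respectively.

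**Remark 2.** Theorem 1 uses rare clusters of users that are much closer together than a wavelength. It is an asymptotic statement about the Poisson model with point antennas and no mutual coupling, and it is not claimed for placements with a fixed minimum spacing. Theorem 2 does not use these clusters.

### B. Cut-Set Upper Bound

**Theorem 3.** *Whp, for every wired network, $\mathcal C\subseteq C(\log n)^5\mathcal F$.*

By (2), any question about scaling exponents in this model is a flow problem. The following is the free-space counterpart of the laws in [3], [4].

**Corollary 1.** *Divide $\mathcal A$ into $m=n^\beta$ equal cubic cells, where $0\le\beta<1$. Give each cell one BS whose $l=n^\gamma$ antennas form a horizontal square panel with unit spacing, so that $0\le\gamma\le\frac23(1-\beta)$. Join each BS to a common switch by a link of capacity $n^\eta$. For a uniformly random pairing, whp,*
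$$
\frac{\log T_n}{\log n}=\max\Big\{\frac23,\ \beta+\min\{\gamma,\eta\}\Big\}+o(1).
$$

Rounding to integers is ignored in this statement. The proof is in Appendix F.

## IV. Routing Protocols

A *current* is a finite complex measure $\sigma$ with compact support, and $G*\sigma$ is its *field*. A current on a set of terminals is simply a list of transmit amplitudes. We design the protocols with continuous currents, and use three lemmas to replace them by currents on randomly placed nodes.

Fix a smooth function $\chi$ equal to one on $[0,1/2]$ and to zero on $[1,\infty)$.

**Lemma 1.** *(i) For every $D\ge1$ there is a smooth radial function $\kappa_D$, supported on $D/2\le|x|\le D$, such that*
$$
G*\kappa_D=\big(1-\chi(|\cdot|/D)\big)G,\qquad \|\kappa_D\|_2^2\le C/D,\qquad \sup|\hat\kappa_D|\le C.
$$
*(ii) For $y\ne0$, the function $\zeta\mapsto G(y-\zeta)$ extends holomorphically to the complex ball $|\zeta|\le|y|/4$, where*
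$$
|G(y-\zeta)|\le e^{k|\operatorname{Im}\zeta|}/|y|.
\tag{3}
$$

By (i), the currents $\sigma$ and $\kappa_D*\sigma$ have the same field at all points farther than $D$ from the support of $\sigma$.

Put $\phi_x=\big(\kappa_D(\cdot-x),\overline{\kappa_D}(\cdot-x)\big)\in L^2\oplus L^2$. For a bounded region $\Omega$, call a point set $X$ *$(\nu,\Omega,D)$-regular* if, in operator norm,
$$
\Big\|\frac1\nu\sum_{x\in X\cap\Omega}\phi_x\phi_x^\dagger-\int_\Omega \phi_x\phi_x^\dagger\,dx\Big\|\le\frac12 .
\tag{4}
$$

**Lemma 2.** *Let $X$ be a stationary point process of intensity $\nu$ whose points are at least $b$ apart. Suppose that its restrictions to sets at mutual distance more than $2b$ are independent. Then (4) fails with probability at most $C(1+|\Omega|)e^{-c\nu D}$.*

**Lemma 3.** *Let $X$ be $(\nu,\Omega,D)$-regular, let $J\ge1$ be an integer, and let $f\in L^2$ be supported on a compact set $F$. Suppose that the closed $2JD$-neighborhood $F^+$ of $F$ lies in $\Omega$. Then there are a current $w$ on $X\cap F^+$ and a function $f'$ supported on $F^+$ such that $G*w=G*f-G*f'$ outside $F^+$, and*
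$$
\sum_x|w_x|^2\le C\|f\|_2^2/\nu,\qquad\|f'\|_2\le2^{-J}\|f\|_2 .
$$

These lemmas are proved in Appendices A and B.

We use the parameters
$$
\rho_0=\lceil(\log\log n)^{26}\rceil,\quad \rho_*=\lceil(\log n)^{26}\rceil,\quad \theta=e^{-(\log\log n)^2},\quad b=10\rho_* .
$$
Select from $\Phi$, by independent marking, three independent Poisson processes $\Phi_0,\Phi_1,\Phi_2$ with intensities $b^{-3},1/3,1/3$. The marks and the points outside $\mathcal A$ are auxiliary randomness, which is fixed once a good outcome is shown to exist. Only points inside $\mathcal A$ will transmit or receive.

### A. Evanescent Multi-Hop (EMH) Protocol

A *carrier* is a point of $\Phi_2$ with no other point of $\Phi_2$ within distance one. The carriers have a constant intensity $\nu_c>0$. Call $B(z,\rho)$ *good* if the carriers are $(\nu_c,B(z,\rho),\lfloor\rho^{1/12}/2\rfloor)$-regular. The *shell* of this ball is $\{t:\rho<|t-z|\le\rho+1\}$.

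**Lemma 4.** *Let $\rho$ exceed a sufficiently large constant. A given ball $B(z,\rho)$ is good with probability at least $1-\exp(-\rho^{1/13})$. If it is good, then for every $t$ in its shell there is a current on the carriers in the ball, with amplitudes at most $\rho$, whose field equals one at $t$ and has modulus at most*
$$
\exp(-\rho^{1/13})/|y-z|\qquad\text{whenever }|y-z|\ge2\rho .
$$

The proof is in Appendix C. The EMH protocol uses balls of radius $\rho_*$ centered at points of $\mathbb Z^3$:

- A message is *held at $z$* if all carriers in $B(z,\rho_*)$ know it.
- These carriers send it to the terminals in the shell, one at a time, using Lemma 4.
- The message is then also held at the six lattice neighbors of $z$.

Each hop has a field of at most $e^{-(\log n)^2}$ beyond distance $2\rho_*$. Hops that are far enough apart can therefore run in parallel throughout the network.

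### B. Launching Protocol

EMH requires a message to be shared by many nodes, whereas new data start at one node. An ordinary broadcast would radiate too much, so we start from special locations. Let
$$
\ell=\lceil10k_0\rho_0\rceil,\qquad h=e^{-\ell^2},\qquad\tau=h^{\ell+1}.
$$
A *cluster at $x$* consists of $x$ and one node within distance $\tau$ of each point $x+hj$, where $j\in\{0,\dots,\ell\}^3\setminus\{0\}$.

**Lemma 5.** *If $1\le|t-x|\le\rho_0$, a cluster at $x$ supports a current with amplitudes at most $e^{2\ell^3}$ whose field equals one at $t$ and has modulus at most $\theta/|y-x|$ whenever $|y-x|\ge4\ell$.*

The proof is in Appendix D. A point $x\in\Phi_0$ is a *site* if the following conditions hold:

- (a) No other point of $\Phi_0$ is within distance $b$ of $x$.
- (b) Points of $\Phi_1$ complete a cluster at $x$.
- (c) No point of $\Phi_2$ is within distance one of $x$, and $B(x,\rho)$ is good for every integer $\rho\in[\rho_0,\rho_*]$.

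These conditions are independent. The first has constant probability. The second has probability at least $\tau^{3(\ell+1)^3}$. By Lemma 4, the third has probability at least $e^{-4\pi/9}-o(1)$. The sites therefore form a stationary process whose intensity satisfies
$$
cb^{-3}e^{-C\ell^6}\le\nu_s\le b^{-3}.
\tag{5}
$$
Whether $x$ is a site depends only on the marked points within distance $b$ of $x$.

A site $x$ launches a message to one new receiver per step:

- First, $x$ sends to each other node $v$ of its cluster, using the amplitude $1/G(v-x)$. Here $|v-x|\le3\ell h\le\theta$.
- Next, the cluster sends to each carrier in $B(x,\rho_0)$, using Lemma 5.
- Finally, for $\rho=\rho_0,\dots,\rho_*$ in turn, the carriers in $B(x,\rho)$ send to each carrier in its shell, using Lemma 4.

There are at most $C\rho_*^3$ steps. At the end, the message is held at the lattice point nearest to $x$. In every step the field equals one at the receiver, and it has modulus at most
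$$
\theta/|y-x|\qquad\text{whenever }|y-x|\ge2\rho_* .
\tag{6}
$$

### C. Interference Cancellation Protocol

Give each site an independent uniform label in $\{1,\dots,g\}$, called its *class*, and set
$$
g=\rho_*^4,\quad \nu=\nu_s/g,\quad J_*=\lceil(\log n)^2\rceil,\quad D_*=J_*/\nu,\quad H=8J_*D_* .
$$
Call a quantity *moderate* if it is at most $\exp(C(\log\log n)^{156})$. By (5), $H$ is moderate and $H\ge b^3$.

The cancellation protocol runs as follows:

- The channel uses of a block are divided evenly among the $g$ classes.
- In each use, the sites of the corresponding class quantize what they hear.
- Afterward, each site delivers its samples to all terminals within distance $2H$.
- Each receiver subtracts a linear combination of these samples from its own observation.

The samples are delivered by launching followed by EMH, and launching needs cancellation in turn. The next section shows that this recursion contracts.

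## V. Achievable Throughput

We start with the properties of the node placement that will be needed.

**Lemma 6.** *Whp, all of the following hold.*

1. *Every unit cube of $\mathcal A$ contains at most $\log n$ users, and has a user within distance $\log n$ of its center. Distinct terminals are at least $1/n$ apart.*
2. *The ball $B(z,\rho_*)$ is good for every $z\in\mathbb Z^3\cap\mathcal A$.*
3. *Every class is $(\nu,\mathcal A,D_*)$-regular.*
4. *For every site $x\in\mathcal A$, the sum of $|x-x'|^{-2}$ over the other sites $x'\in B(x,H)$ is at most $CgJ_*^2$.*

The proof is in Appendix E. Fix such a placement. From now on $n$ is fixed and the message length $N$ tends to infinity. We temporarily allow moderate amplitudes, and restore the power constraint at the end.

All transmissions take place in *rounds*, in which several links are active. The transmitters of a link share its message and use a current whose field at the receiver is one. They multiply this current by $10s[t]$, where $s[t]=\pm1$ is a codeword from a fresh, uniformly random codebook. Symbols of different links are then independent with mean zero, whatever the messages are, so interference powers add.

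Suppose that the receiver can compute $10s[t]+e[t]$, where the pairs $(s[t],e[t])$ are independent over $t$. Suppose also that $e[t]$ has second moment at most 20 after an event of probability at most $1/20$ is excluded. A hard decision is then wrong with probability at most $1/4$. The binary symmetric channel with this crossover probability has capacity above $1/10$. Minimum-distance decoding thus conveys $N$ bits in $10N$ uses with vanishing error probability.

A *direct link* from $u$ to $v$ uses the amplitude $1/G(v-u)$ at $u$. Its field at $y$ has modulus $|v-u|/|y-u|$.

**Lemma 7.** *Consider all ordered pairs of terminals at distance at most $2H$ whose transmitter is within $10H$ of $\partial\mathcal A$. Each can convey $N$ bits in a total time that is a moderate multiple of $N$.*

*Proof.* Color these direct links so that transmitters of the same color are at least $d=CH\sqrt{\log n}$ apart. Greedy coloring uses a moderate number of colors. The transmitters lie in six slabs of thickness $10H$. Hence at most $C(r/d)^2$ transmitters of one color are within distance $r\ge d/2$ of a receiver. Summing over dyadic $r$, the interference power is at most $CH^2(\log n)/d^2$. This is at most one if the constant in $d$ is large. ∎

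In the *broadcast task*, each site in $\mathcal A$ must deliver $N$ given bits to all terminals within distance $2H$. Let $T$ be the infimum of the numbers $t$ such that this can be done in $tN+o(N)$ uses. The error probability, averaged over codebooks and noise, must vanish uniformly in the messages. Serving one pair at a time shows that $T<\infty$.

Call a round *aligned* if its transmitters and receivers lie within $H/50$ of the points of one translate of $4H\mathbb Z^3$, and its receivers are at least $2H$ from $\partial\mathcal A$. The terminals of the round that are near the same lattice point form a *core*.

**Lemma 8.** *After an aligned round of $10N$ uses, one broadcast task with $CN(\log n)/g$ bits per site suffices for every receiver $v$ to compute*
$$
\sum_{u\text{ in the core of }v}G(v-u)x_u[t]+e_v[t].
$$
*Here $e_v[t]$ depends only on the inputs and noises at time $t$, and has second moment at most 3 after an event of probability at most $1/20$ is excluded.*

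*Proof.* In each use, every site of the current class that is at distance at least one from all transmitters records its observation. It clips this at modulus $n^4$ and quantizes it to accuracy $n^{-2}$, using $C\log n$ bits. The noiseless observations are at most $n^3$, so the probability of any clipping in a given use is below $1/20$. The broadcast task delivers the samples.

Apply Lemma 3 to the class, with $D=D_*$, $J=J_*$, and $f=\kappa_H(\cdot-v)$. Here
$$
F^+=\{y:H/4\le|y-v|\le5H/4\}\subset\mathcal A .
$$
This set is far from every core, so $v$ has the samples of all sites of the class in $F^+$. The weights satisfy $\sum|w_x|^2\le C/(\nu H)\le1$. By the Cauchy–Schwarz inequality, $|G*f'|\le C2^{-J_*}$ everywhere. Since $G$ is even, Lemma 1 gives, for every transmitter $u$,
$$
G(v-u)-\sum_xw_xG(x-u)=\chi(|u-v|/H)\,G(v-u)+O(2^{-J_*}).
$$
The factor $\chi$ equals one if $u$ is in the core of $v$, and zero otherwise.

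The receiver subtracts $\sum_xw_xy_x$, computed from the quantized samples, from $y_v$. The resulting noise has variance at most two. The quantization errors and the terms $O(2^{-J_*})$ contribute $o(1)$ in total. ∎

The central estimate is the following.

**Lemma 9.** *The number $T$ is moderate.*

*Proof.* Fix $t>T$. We build a new scheme for the broadcast task that calls a scheme of cost $t$ as a subroutine. Sites within $10H$ of $\partial\mathcal A$ use Lemma 7. Call the other sites in $\mathcal A$ *deep*.

*Launching.* The grid $(H/100)\mathbb Z^3$ is a union of $400^3$ translates of $4H\mathbb Z^3$. Assign each deep site to its nearest grid point. For each translate and each launching step, let the sites assigned to that translate perform the step together. This gives at most $C\rho_*^3$ aligned rounds. After each round, apply Lemma 8 and decode, before starting the next round.

Consider the receiver $v$ of a site $x$. For any other site $x'$ we have $|v-x'|\ge|x-x'|/2\ge2\rho_*$. By (6) and part 4 of Lemma 6, the interference from the other sites in the core has power at most
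$$
C\theta^2gJ_*^2=o(1).
$$
The last equality holds because $g$ and $J_*$ are bounded by powers of $\log n$. Thus every round succeeds. The total time, including the subroutine calls, is at most
$$
C\rho_*^3\Big(10N+t\,\frac{CN\log n}{g}\Big)+o(N)\le C\rho_*^3N+\frac{tN}{2}+o(N),
\tag{7}
$$
since $g=\rho_*^4$.

*Delivery.* The bits of a deep site $x$ are now held at a nearby lattice point. Move them by EMH through all lattice points in the cube of half-side $3H$ around $x$, serving every shell along the way. All balls used lie in $\mathcal A$. Every terminal within $2H$ of $x$ lies in one of these shells, because the distance to a terminal changes by at most one in a lattice step.

This takes a moderate number of hops per site. Color the deep sites with a moderate number of colors, so that sites of one color are at least $20H$ apart. Sites of one color proceed in parallel. Their total interference is at most $n^2e^{-(\log n)^2}$ in amplitude, so no cancellation is needed.

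Together with (7), this gives $T\le Q+t/2$, where $Q$ is moderate and does not depend on $t$. Letting $t\downarrow T$ and using $T<\infty$ yields $T\le2Q$. ∎

**Proof of Theorem 1.** Consider all ordered pairs of terminals at distance at most $3\log n$. Pairs whose transmitter is within $10H$ of $\partial\mathcal A$ are served by Lemma 7. Using the grid $(H/100)\mathbb Z^3$ again, split the others into a moderate number of aligned rounds, with one direct link per core. By Lemmas 8 and 9, each round takes a moderate multiple of $N$ uses. All these pairs can therefore communicate simultaneously, at a rate whose reciprocal is moderate.

All amplitudes used are moderate. Inserting idle time enforces the average power $P$ at the cost of another moderate factor.

Represent each unit cube by a user within $\log n$ of its center. Each edge of $\Gamma$ of the first two kinds then corresponds to one of the above pairs, or to a single terminal. A pair is used by at most $C(\log n)^3$ edges. Thus every edge of $\Gamma$ is available in both directions at its capacity divided by a moderate factor. Decoding and forwarding along the paths of a flow, and then fixing good codebooks, proves the theorem. ∎

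**Proof of Theorem 2.** Let $Z$ be the set of lattice points of $\mathcal A$ at distance at least $2\rho_*$ from $\partial\mathcal A$. Let $z(u)\in Z$ be nearest to user $u$. For access, $u$ sends by direct links to each carrier in $B(z(u),\rho_*)$. For exit, one carrier in that ball sends directly to $u$. These links have length at most $6\rho_*$.

Color the links so that transmitters of one color are at least $d=C(L\rho_*^2)^{1/3}$ apart. The interference power is at most
$$
C\rho_*^2\sum_{j\le 2L/d}\frac{j^2}{(jd)^2}\le\frac{C\rho_*^2L}{d^3},
$$
which is at most one if the constant in $d$ is large. At most $L(\log n)^C$ colors are needed. Hence access and exit support the rate $L^{-1}(\log n)^{-C}$ per user.

Scheduling EMH hops whose centers are at least $4\rho_*$ apart gives every lattice edge of $Z$ the rate $(\log n)^{-C}$. Following [19], spread each message uniformly over $Z$, one coordinate at a time, and collect it at its destination in the same way. The load on an edge is at most $2L$ times the largest traffic of a lattice point, and each lattice point serves at most $(\log n)^C$ users. All amplitudes are at most $(\log n)^C$. Every user therefore obtains the rate $L^{-1}(\log n)^{-C}$, and there are at least $n/2$ users whp. ∎

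## VI. Cut-Set Upper Bound

Assume part 1 of Lemma 6. For a set $U$ of vertices of $\Gamma$, let $e(U)$ be the number of edges of the first two kinds leaving $U$. Let $c(U)$ be the total capacity of the wired links leaving $U$. Let $\mathbf G_U$ be the channel matrix from the terminals in $U$ to those outside $U$.

**Lemma 10.** *The matrix $\mathbf G_U$ is entrywise within $n^{-10}$ of a matrix of rank at most $C(\log n)^3e(U)$.*

*Proof.* Let $\Omega$ be the union of the cubes in $U$. Replacing $U$ by its complement transposes the matrix, so we may assume $|\Omega|\le n/2$.

We first show that $\partial\Omega$ consists of at most $Ce(U)$ unit faces. Faces in the interior of $\mathcal A$ correspond to cut edges. Next consider a side of $\mathcal A$. A row of cubes that is perpendicular to this side and starts in $\Omega$ either contains a cut edge or lies entirely in $\Omega$. The side therefore contributes at most $e(U)+|\Omega|/L$ faces. Now join each cube of $\Omega$ to each cube outside it by a path that changes one coordinate at a time. Each edge lies on at most $L^4$ such paths. Thus $|\Omega|n/2\le L^4e(U)$, that is, $|\Omega|/L\le2e(U)$. This proves the claim.

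Discard the terminals that are within distance 10 of $\partial\Omega$ or that the cut separates from their own cubes. There are at most $Ce(U)\log n$ of them, and their rows and columns contribute at most this much to the rank. The remaining transmitters $u$ lie in $\Omega$, and the remaining receivers $v$ lie outside it.

Let $\psi$ be the indicator of $\Omega$ convolved with a fixed smooth probability density supported in the unit ball. Then
$$
(-\Delta-k^2)\big(\psi\,G(\cdot-u)\big)=\delta_u-f_u,\qquad f_u=2\nabla\psi\cdot\nabla G(\cdot-u)+G(\cdot-u)\Delta\psi .
$$
Convolving with $G$ and evaluating at $v$, where $\psi$ vanishes, gives
$$
G(v-u)=\int G(v-z)f_u(z)\,dz .
\tag{8}
$$
The functions $f_u$ are bounded by $C$. They are all supported on the same $Ce(U)$ unit cubes, whose centers are at distance at least 8 from $v$.

On each such cube, replace $z\mapsto G(v-z)$ by its Taylor polynomial of degree $p$ about the center. By (3), the function is bounded by $C$ on the complex ball of radius two, so the error is at most $C2^{-p}$. Take $p=\lceil C\log n\rceil$. Up to an error $n^{-10}$, (8) becomes a sum of at most $Cp^3e(U)$ products of a function of $v$ and a function of $u$. ∎

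**Proof of Theorem 3.** The total power is at most $n^4$. By the cut-set theorem [20], every achievable rate vector satisfies
$$
\sum_{u\in U,\ v\notin U}R_{uv}\le c(U)+\log_2\det\big(\mathbf I+n^4\mathbf G_U\mathbf G_U^\dagger\big).
$$
All singular values of $\mathbf G_U$ are at most $n^3$. By Lemma 10, all but $C(\log n)^3e(U)$ of them are at most $n^{-8}$. If $e(U)=0$, the matrix is empty. The last term is therefore at most $C(\log n)^4e(U)$.

The same bound holds in the opposite direction. Hence the demand separated by any cut of $\Gamma$ is at most $C(\log n)^4$ times the capacity of that cut.

The flow–cut theorem [17], [18] states that if $K$ demands in an undirected graph satisfy all cut conditions, then they can be routed after division by $O(\log(K+1))$. Here $K\le(2n\log n)^2$, which completes the proof. ∎

## VII. Conclusion

For random three-dimensional networks governed by the scalar wave equation, the capacity region has been identified, up to a factor $n^{o(1)}$, with the flow region of a cubic lattice together with the wired infrastructure. The result holds for dense and extended networks and for arbitrary unicast traffic. The divergence of interference in free space limits ordinary MH transmission, but it does not change the capacity exponent.

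Three cases are not settled here. They are wavelengths that shrink relative to the node spacing, local traffic under a fixed minimum node spacing, and vector electromagnetic models with mutual coupling.

## Appendix

### A. Proof of Lemma 1

(i) Write $r=|x|$ and $\varphi=\chi(r/D)G$. Direct differentiation gives $(-\Delta-k^2)\varphi=\delta-\kappa_D$, where
$$
\kappa_D(x)=\frac{a(r)e^{ikr}}{4\pi r},\qquad a(r)=\frac{2ik}{D}\chi'(r/D)+\frac1{D^2}\chi''(r/D).
$$
Since $\varphi$ has compact support, convolution with $G$ gives $G*\kappa_D=G-\varphi$. The $L^2$ bound follows from $|a|\le C(k/D+D^{-2})$. The Fourier transform is
$$
\hat\kappa_D(\xi)=\int a(r)e^{ikr}\frac{\sin(|\xi|r)}{|\xi|}\,dr .
$$
If $kD\le1$, this is at most $\int r|a|\,dr\le C$ in modulus.

If $kD>1$, both $|a|$ and $|(ra)'|$ are at most $Ck/D$. For $|\xi|\ge k/2$ we obtain the bound $(2/k)\int|a|\le C$. For $|\xi|<k/2$, write
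$$
\frac{\sin(|\xi|r)}{|\xi|}=\frac r2\int_{-1}^1e^{i|\xi|rs}\,ds
$$
and integrate by parts in $r$. Since $k+|\xi|s\ge k/2$, the result is at most $(2/k)\int|(ra)'|\le C$.

(ii) Write $y-\zeta=p+iq$ with $p,q$ real, and let $r^2=|p|^2-|q|^2+2i\,p\cdot q$. Then $\operatorname{Re}r^2\ge|y|^2/2$, so the principal root $r$ is holomorphic and $|r|\ge|y|/2$. Moreover,
$$
2(\operatorname{Im}r)^2=|r^2|-\operatorname{Re}r^2\le2|q|^2 .
$$
This gives (3). ∎

### B. Proofs of Lemmas 2 and 3

*Lemma 2.* We use the intrinsic-dimension Bernstein inequality [21, Theorem 7.7.1], which extends to Hilbert–Schmidt operators by finite-dimensional approximation [22]. Let $Z_j$ be independent, centered, and self-adjoint, with $\|Z_j\|\le M$. Suppose that $V=\sum_jE[Z_j^2]$ has norm at most $\sigma^2$. Then, for $t\ge\sigma+M/3$,
$$
\Pr\Big\{\Big\|\sum_jZ_j\Big\|\ge t\Big\}\le8\Big(1+\frac{\operatorname{tr}V}{\sigma^2}\Big)\exp\Big(-\frac{t^2/2}{\sigma^2+Mt/3}\Big).
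$$
This form follows from the cited one by raising the largest eigenvalue of $V$ to $\sigma^2$.

Tile space by boxes of side $b/2$, each of which holds at most one point of $X$. Grouping the box indices modulo 6 gives 216 families, each consisting of independent boxes. Let $Z_j$ be the contribution of a box to the operator in (4). It is centered by stationarity.

By Lemma 1, $\|\phi_x\|^2\le C/D$ and $\|\int_\Omega\phi_x\phi_x^\dagger dx\|\le C$. Hence $\|Z_j\|\le C/(\nu D)$, and for each family
$$
V\preceq\frac{C}{\nu D}\int_\Omega\phi_x\phi_x^\dagger\,dx .
$$
We may thus take $\sigma^2=C/(\nu D)$, with $\operatorname{tr}V\le C|\Omega|\sigma^2$. Apply the inequality to each family with $t=1/432$. If $\nu D$ is too small for the condition on $t$ to hold, the lemma is trivial. ∎

*Lemma 3.* Let $K$ denote convolution with $\kappa_D$, and let $Sf=\nu^{-1}\sum_{x\in X\cap\Omega}f(x)\delta_x$. An off-diagonal block and a diagonal block of (4) give, respectively,
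$$
\|K(S-1_\Omega)K\|\le\frac12,\qquad\frac1\nu\sum_{x\in X\cap\Omega}|Kf(x)|^2\le C\|f\|_2^2 .
\tag{9}
$$
Set $f_0=f$ and $f_{j+1}=-K(S-1_\Omega)Kf_j$. Then $f_j$ is supported within $2jD$ of $F$, and $\|f_j\|_2\le2^{-j}\|f\|_2$.

Write $\simeq$ for equality of fields outside $F^+$. For $j<J$, two applications of Lemma 1 give
$$
f_j\simeq Kf_j=SKf_j-(S-1_\Omega)Kf_j\simeq SKf_j+f_{j+1}.
$$
Take $w=SK(f_0+\dots+f_{J-1})$ and $f'=f_J$. The bound on $w$ follows from the second inequality in (9). ∎

### C. Proof of Lemma 4

The probability bound follows from Lemma 2, applied with separation one.

Put $a=\rho^{1/6}$ and $\omega=k+a^{-2}$. Let $\sigma$ be the current on the segment $\{se_1:|s|\le2a^3\}$ with density
$$
q(s)=\exp\big(i\omega s-s^2/(2a^5)\big),
$$
and let $u=G*\sigma$. We estimate $u$ near the segment and far from it.

*Near field.* Let $y\perp e_1$, with $d=|y|\in[2a,3a]$. Extending the integral to the whole line changes $u(y)$ by at most $Ca^3e^{-2a}$. We have $q(s)=E[e^{i\xi s}]$, where $\xi$ is Gaussian with mean $\omega$ and variance $a^{-5}$. The extended integral is therefore $E[W(\xi)]$, where $W$ is the Fourier transform of $s\mapsto G(y-se_1)$. This is the two-dimensional Green's function
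$$
W(\xi)=\begin{cases}\frac1{2\pi}K_0\big(d\sqrt{\xi^2-k^2}\big),&|\xi|>k,\\[2pt] \frac i4H_0^{(1)}\big(d\sqrt{k^2-\xi^2}\big),&|\xi|<k.\end{cases}
$$
The Bessel function $K_0$ is positive and decreasing. With probability at least $1/2$ we have $0<\xi-k\le2a^{-2}$, and then its argument is at most $C$. The range $|\xi|>k$ thus contributes at least $c$.

On $|\xi|<k$, the Gaussian density is at most $a^{5/2}e^{-a/2}$. The integral of $|W|$ over this range is at most $C$, because $|H_0^{(1)}(x)|\le Cx^{-1/2}$. Hence, for large $a$,
$$
|u(y)|\ge c .
\tag{10}
$$

*Far field.* Let $|y|\ge12a^3$. Move the integral to the other three sides of the rectangle $|\operatorname{Re}s|\le2a^3$, $0\le\operatorname{Im}s\le a^3$. By (3), the integrand at $s=s_1+is_2$ has modulus at most
$$
\frac1{|y|}\exp\Big(-\frac{s_1^2-s_2^2}{2a^5}-\frac{s_2}{a^2}\Big).
$$
This is at most $e^{-a/2}/|y|$ on all three sides. Thus
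$$
|u(y)|\le6a^3e^{-a/2}/|y| .
\tag{11}
$$

*Transfer to the carriers.* Center the segment at distance $\rho-2a$ from $z$, on the ray toward $t$, and make it perpendicular to that ray. Since $(\rho-2a)^2+4a^6\le(\rho-a)^2$, it lies in $B(z,\rho-a)$. Estimate (10) applies at $t$. Estimate (11) applies whenever $|y-z|\ge2\rho$, since such a point is at least $|y-z|/2$ from the center of the segment.

Apply Lemma 3 to $f=\kappa_D*\sigma$, with $D=J=\lfloor\sqrt a/2\rfloor$. We have $\|f\|_2\le Ca^3$. The set $F^+$ lies within $D+2JD\le a$ of the segment, and hence inside $B(z,\rho)$.

The weights are at most $Ca^3=C\sqrt\rho$. By the Cauchy–Schwarz inequality, the error field $G*f'$ is at most $C2^{-J}\rho$ at $t$, and at most $C2^{-J}\rho^2/|y-z|$ for $|y-z|\ge2\rho$. Now $J\ge\rho^{1/12}/3$. Dividing the current by its field at $t$ and using (10) and (11) proves the lemma. ∎

### D. Proof of Lemma 5

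Take $x=0$, $r=|t|$, and $e=t/r$. Let $\Delta_1,\Delta_2,\Delta_3$ be the forward difference quotients of step $h$, and write
$$
(e_1\Delta_1+e_2\Delta_2+e_3\Delta_3)^\ell u(0)=\sum_jc_ju(hj),\qquad\sum_j|c_j|\le(4/h)^\ell .
$$
Give the node near $hj$ the amplitude $c_j$.

Let $|y|\ge1$ and $u(\zeta)=G(y-\zeta)$. By (3) and Cauchy's estimates, derivatives of $u$ of order $p$ are at most $C\,p!\,16^p/|y|$ on $B(0,1/8)$. Each mixed difference quotient of order $\ell$ is an average of the corresponding derivative over points within $\ell h$ of the origin. Replacing differences by derivatives thus costs at most $h(C\ell)^{\ell+2}/|y|$. The displacement of the nodes costs at most $C(4/h)^\ell\tau/|y|$. The field at $y$ is therefore within $1/|y|$ of $(e\cdot\nabla)^\ell u(0)$.

At $y=t$, Leibniz's rule gives
$$
|(e\cdot\nabla)^\ell u(0)|=\frac{\ell!}{4\pi r^{\ell+1}}\Big|\sum_{p=0}^\ell\frac{(-ikr)^p}{p!}\Big|\ \ge\ A:=\frac{\ell!}{8\pi\rho_0^{\ell+1}} .
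$$
The inequality holds because $kr\le\ell/10$, so the sum is within $1/2$ of $e^{-ikr}$. Stirling's bound gives $A\ge \exp(\ell)/(8\pi\rho_0)\ge2$. The field at $t$ thus has modulus at least $A/2\ge1$.

For $|y|\ge4\ell$, apply Cauchy's estimate on the circle of radius $\ell/k_0$ in the complex line spanned by $e$. By (3),
$$
|(e\cdot\nabla)^\ell u(0)|\le\frac{\ell!\,(k_0/\ell)^\ell \exp(\ell)}{|y|}\le\frac{8\pi\rho_0\exp(-\ell)A}{|y|}.
$$
After division by the field at $t$, the field at $y$ is at most $C\rho_0\exp(-\ell)/|y|\le\theta/|y|$. The amplitudes are at most $(4/h)^\ell\le\exp(2\ell^3)$. ∎

### E. Proof of Lemma 6

The two statements about cubes in part 1 follow from Poisson tail bounds and a union bound. The expected number of pairs of terminals closer than $1/n$ is $O(n^{-2}\log n)$.

Part 2 fails with probability at most $Cne^{-(\log n)^2}$, by Lemma 4. Each class satisfies the hypotheses of Lemma 2, so part 3 fails with probability at most $Cgne^{-cJ_*}$.

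For part 4, the number of sites in a ball of radius $r$ is a sum of 216 sums of independent Bernoulli variables, as in Appendix B. By Chernoff's bound, whp this number is at most $C(\nu_sr^3+\log n)$ for all lattice centers in $\mathcal A$ and all dyadic $r\le4H$. Summing over dyadic distances between $b$ and $H$ gives the bound $C(\nu_sH+\log n)$. Finally, $\nu_sH=8gJ_*^2$. ∎

### F. Proof of Corollary 1

The term $2/3$ is achievable by Theorem 2. For the other term, let $s=(n/m)^{1/3}$ be the cell side, and let $q=\min\{l,n^\eta\}\le s^2$.

In $\Gamma$, let each antenna emit the flow $q/l$. Spread this flow uniformly over the cell, first vertically and then along the two horizontal axes. The edge loads in the three stages are at most $1$, $\sqrt l/s\le1$, and $q/s^2\le1$. Every cube receives $mq/n$. Use this flow and its reverse to route all traffic through the switch. Each user obtains the rate $mq/(2n\log n)$, and Theorem 1 applies.

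For the converse, whp a constant fraction of the pairs is separated by each of the following cuts. The first consists of the cubes in the left half and their users, and has capacity at most $L^2+ml$. This settles the case $\beta=0$. For $\beta>0$, the second cut consists of all cubes and terminals to the left of a plane between cells near the middle. Its capacity is at most $L^2+mn^\eta$. Theorem 3 completes the proof. ∎

## References

[1] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, vol. 46, no. 2, 2000.

[2] A. Özgür, O. Lévêque, and D. N. C. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, vol. 53, no. 10, 2007.

[3] W.-Y. Shin, S.-W. Jeon, N. Devroye, M. H. Vu, S.-Y. Chung, Y. H. Lee, and V. Tarokh, "Improved capacity scaling in wireless networks with infrastructure," arXiv:0811.0726.

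[4] C. Jeong and W.-Y. Shin, "Ad hoc networking with cost-effective infrastructure: Generalized capacity scaling," arXiv:1402.2042.

[5] M. Franceschetti, M. D. Migliore, and P. Minero, "The capacity of wireless networks: Information-theoretic and physical limits," *IEEE Trans. Inf. Theory*, vol. 55, no. 8, 2009.

[6] S.-H. Lee and S.-Y. Chung, "Capacity scaling of wireless ad hoc networks: Shannon meets Maxwell," arXiv:1002.1337.

[7] A. Özgür, O. Lévêque, and D. Tse, "Linear capacity scaling in wireless networks: Beyond physical limits?" arXiv:1002.3065.

[8] T. J. Shepard, "A channel access scheme for large dense packet radio networks," in *Proc. ACM SIGCOMM*, 1996.

[9] P. Gupta and P. R. Kumar, "Internets in the sky: The capacity of three-dimensional wireless networks," *Commun. Inf. Syst.*, vol. 1, no. 1, 2001.

[10] P. Li, M. Pan, and Y. Fang, "The capacity of three-dimensional wireless ad hoc networks," in *Proc. IEEE INFOCOM*, 2011.

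[11] U. Niesen, P. Gupta, and D. Shah, "The balanced unicast and multicast capacity regions of large wireless networks," arXiv:0809.1344.

[12] S. Kannan and P. Viswanath, "Capacity of multiple unicast in wireless networks: A polymatroidal approach," arXiv:1111.4768.

[13] A. J. Devaney and E. Wolf, "Radiating and nonradiating classical current distributions and the fields they generate," *Phys. Rev. D*, vol. 8, 1973.

[14] S. A. Schelkunoff, "A mathematical theory of linear arrays," *Bell Syst. Tech. J.*, vol. 22, 1943.

[15] G. Chardon, A. Cohen, and L. Daudet, "Sampling and reconstruction of solutions to the Helmholtz equation," arXiv:1301.0237.

[16] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," arXiv:1010.1499.

[17] N. Linial, E. London, and Y. Rabinovich, "The geometry of graphs and some of its algorithmic applications," *Combinatorica*, vol. 15, 1995.

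[18] Y. Aumann and Y. Rabani, "An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm," *SIAM J. Comput.*, vol. 27, 1998.

[19] L. G. Valiant and G. J. Brebner, "Universal schemes for parallel communication," in *Proc. ACM STOC*, 1981.

[20] T. M. Cover and J. A. Thomas, *Elements of Information Theory*. New York: Wiley, 1991.

[21] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, vol. 8, 2015.

[22] S. Minsker, "On some extensions of Bernstein's inequality for self-adjoint operators," arXiv:1112.5448.
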